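\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lex}{lex}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The depths allowed by a Hilbert function]
{The depths allowed by a Hilbert function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a polynomial ring $A = K[x_1,\ldots,x_n]$ over an arbitrary field,
and let $\cA_H$ be the set of depths of the graded quotients $A/I$ with
Hilbert function $H$. Murai and Hibi proved that $\cA_H$ has one element
when $H$ is critical and equals $\{0,1,\ldots,b\}$ otherwise. We prove
both statements by one short induction on $n$. It needs no bound on Betti
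numbers and no description of the generators of lexsegment ideals.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is a field, $A = K[x_1,\ldots,x_n]$ has the standard
grading, and all ideals are homogeneous. Monomials are ordered
lexicographically with $x_1 > \cdots > x_n$. A monomial ideal is
\emph{lexsegment} if, along with a monomial, it contains all larger
monomials of the same degree. By Macaulay's theorem
\cite[\S 4.2, Theorem 4.2.10]{BH}, a function $H \colon \NN \to \NN$ is
the Hilbert function $H_{A/I}$ for some proper ideal $I$ exactly when
$H(0) = 1$, $H(1) \leq n$ and
\begin{equation}
\label{growth}
H(q+1) \leq H(q)^{\langle q \rangle} \quad \text{for all } q \geq 1,
\end{equation}
and $I$ can then be chosen lexsegment. Here
$a^{\langle q \rangle} = \sum_{j=1}^q \binom{k_j+1}{j+1}$ for
$a = \sum_{j=1}^q \binom{k_j}{j}$ with $k_q > \cdots > k_1 \geq 0$, and
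$\binom{k}{j} = 0$ whenever $k < j$.

For such a function put $\cA_H = \{ \depth A/I : H_{A/I} = H \}$ and
$b = \max \cA_H$. The theorem of Murai and Hibi \cite{MH} states that
(i) $\cA_H = \{ n-\delta \}$ if
\begin{equation}
\label{form}
H(q) = \binom{n-1+q}{n-1} - \sum_{i=1}^{\delta} \binom{n-i+q-e_i}{n-i}
\quad \text{for all } q \geq 0
\end{equation}
with $0 \leq \delta \leq n$ and $1 \leq e_1 \leq \cdots \leq e_\delta$,
and that (ii) $\cA_H = \{0,1,\ldots,b\}$ for every other $H$. Their proof
first determines the generators, depths and Hilbert functions of universal
lexsegment ideals. It also relies on the Eliahou--Kervaire resolution
\cite{EK} and on the Bigatti--Hulett--Pardue theorem \cite{Big,Hul,Par}.

Our proof uses two reductions: dividing an ideal by a common factor, and
passing modulo a linear form in the ideal. They come from earlier work.
Sbarra \cite[Lemma 1.6]{Sba}, working in characteristic zero, used them to
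show that an ideal whose lexsegment ideal is saturated has the same Betti
numbers as that lexsegment ideal. This gives another route to (i), and it
is the closest precedent for our argument. It starts from the explicit
generators of a saturated lexsegment ideal and does not address (ii).
The reductions recur in \cite[\S 3]{MH2}, where the existence of the
common factor is deduced from \cite{MH} by Gr\"obner basis methods, and
related operations on Hilbert polynomials appear in \cite{Sta}.

The simplification here is to apply the reductions to an \emph{arbitrary}
Hilbert function. They preserve $\cA_H$, and they end either at a principal
ideal or at an ideal with no common factor and no linear form. The first
outcome gives (i). In the second, the lexsegment ideal visibly has depth
zero (Proposition \ref{key}), and this gives (ii). That one observation
replaces the structure theory of universal or saturated lexsegment ideals
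on which the earlier arguments rest. Apart from Macaulay's theorem, which
they use as well, we need only textbook facts on dimension and depth.

Statements (i) and (ii) are proved together in Theorem \ref{main}.
For completeness, Corollary \ref{universal} recovers the formulation of
\cite{MH} in terms of universal lexsegment ideals, and Theorem
\ref{maximum} recovers the formula for $b$.

\section{Hilbert series and lexsegment ideals}

We allow $n = 0$, in which case $A = K$. To an ideal $I$ of $A$ attach the
polynomial
\[
P_I(t) = (1-t)^n \sum_{q \geq 0} (\dim_K I_q)\, t^q
       = 1 - (1-t)^n \sum_{q \geq 0} H_{A/I}(q)\, t^q .
\]
For fixed $n$, it carries the same information as $H_{A/I}$. The ideal $I$
is proper if and only if $P_I(0) = 0$. The derivative of $P_I$ detects
linear forms and common factors; the second formula below is the
multiplicity computation in \cite{Sba}.

\begin{Proposition}
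\label{derivative}
Let $I$ be a nonzero proper ideal of $A$, and $f$ the greatest common
divisor of its elements. Then $P_I'(0) = \dim_K I_1$ and
$P_I'(1) = \deg f$.
\end{Proposition}

\begin{proof}
The first formula holds because $I_0 = 0$. For the second, write $I = fJ$,
so that $P_I = t^{\deg f} P_J$. Primes of height one in $A$ are principal,
so none contains $J$. Hence $J = A$ or $\dim A/J \leq n-2$. The Hilbert
series of a nonzero quotient $A/J$ has a pole of order $\dim A/J$ at $t=1$
\cite[Corollary 4.1.8]{BH}. In both cases, therefore, $(1-t)^2$ divides
$1 - P_J$. So $P_J(1) = 1$ and $P_J'(1) = 0$, whence $P_I'(1) = \deg f$.
\end{proof}

\begin{Proposition}
\label{key}
If $L$ is a nonzero proper lexsegment ideal of $A$ with
$P_L'(0) = P_L'(1) = 0$, then $\depth A/L = 0$.
\end{Proposition}

\begin{proof}
By Proposition \ref{derivative}, $x_1 \notin L$, and some monomial
$u \in L$ is not divisible by $x_1$. Every monomial of degree $q = \deg u$
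that is divisible by $x_1$ is larger than $u$. Thus
$(x_1,\ldots,x_n)^{q-1}$ annihilates the nonzero element $x_1$ of $A/L$.
\end{proof}

Let $B = K[x_1,\ldots,x_{n-r}]$ with $0 \leq r \leq n$. If $J$ is a proper
ideal of $B$, then $A/JA$ is a polynomial ring in $r$ variables over $B/J$,
so
\begin{equation}
\label{extend}
P_{JA} = P_J \quad \text{and} \quad \depth A/JA = \depth B/J + r .
\end{equation}
We also need the following standard converse, which is used in the same way
in \cite[Theorem 2.1]{MH}.

\begin{Proposition}
\label{cut}
If $I$ is a proper ideal of $A$ and $0 \leq r \leq \depth A/I$, then
$B = K[x_1,\ldots,x_{n-r}]$ has a lexsegment ideal $L$ with $P_L = P_I$.
\end{Proposition}

\begin{proof}
Extending $K$ preserves Hilbert functions and depth, and the conclusion
concerns only sets of monomials. So let $K$ be infinite. Then $A/I$ has a
regular sequence of $r$ linear forms \cite[Proposition 1.5.12]{BH}.
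The quotient by this sequence is isomorphic to $B/J$ for some ideal $J$, and
its Hilbert series is $(1-t)^r$ times that of $A/I$. Hence $P_J = P_I$, and
Macaulay's theorem applied to $J$ gives $L$.
\end{proof}

\section{The set of depths}

Call a polynomial $P$ \emph{critical of length $\delta \geq 0$} if
\[
P = \sum_{i=1}^{\delta} t^{e_i} (1-t)^{i-1}
\quad \text{with } 1 \leq e_1 \leq \cdots \leq e_\delta .
\]
When $\delta \geq 1$, the lowest term of $P$ has degree $e_1$, and
\begin{equation}
\label{slope}
P'(1) = e_1 \ \text{ if } \delta = 1, \qquad
P'(1) = e_1 - 1 \ \text{ if } \delta \geq 2 .
\end{equation}
Since $\sum_q \binom{n-i+q-e}{n-i} t^q = t^e/(1-t)^{n-i+1}$, the function
$H_{A/I}$ has the form \eqref{form} exactly when $P_I$ is critical of length
$\delta \leq n$. Write $\cA_n(P)$ for the set of depths of the quotients
$A/I$ with $P_I = P$. This is $\cA_H$ for the corresponding $H$, so the next
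theorem gives (i) and (ii) of the Introduction.

\begin{Theorem}[Murai--Hibi]
\label{main}
Let $P$ be the polynomial of a proper ideal of $A$.
\begin{itemize}
\item[(i)] If $P$ is critical of length $\delta$, then
$\cA_n(P) = \{ n-\delta \}$. In particular $\delta \leq n$.
\item[(ii)] If $P$ is not critical, then $\cA_n(P) = \{0,1,\ldots,b\}$,
where $b = \max \cA_n(P)$.
\end{itemize}
\end{Theorem}

\begin{proof}
We use induction on $n$. The polynomial $P = 0$ is critical of length $0$
only, and it belongs only to the zero ideal, so $\cA_n(0) = \{n\}$. This
covers $n = 0$. Let $P \neq 0$.

\emph{Step 1: remove the common factor.}
Put $d = P'(1)$. By Proposition \ref{derivative}, the ideals with polynomial
$P$ are exactly the products $fJ$, where $f$ is a nonzero form of degree $d$
and $P_J = t^{-d}P$.

If $P = t^d$, then $J = A$ and $\cA_n(P) = \{ n-1 \}$. This is the assertion,
because $t^d$ is critical of length $1$ and, by \eqref{slope}, of no other
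length.

Otherwise $J$ and $fJ$ are nonzero proper ideals that are isomorphic as
modules. So $A/J$ and $A/fJ$ have the same projective dimension, and by the
Auslander--Buchsbaum formula the same depth. Thus
$\cA_n(P) = \cA_n(t^{-d}P)$. The lowest term of $P$ has degree greater than
$d$, so shifting all $e_i$ by $d$ shows that $P$ is critical of length
$\delta$ if and only if $t^{-d}P$ is. We may therefore replace $P$ by
$t^{-d}P$ and assume that $P'(1) = 0$.

\emph{Step 2: remove a linear form.}
Suppose that $P'(0) > 0$. Every ideal $I$ with $P_I = P$ contains a nonzero
linear form. After a linear change of coordinates, $I = (x_1) + JA$ for a
proper ideal $J$ of $C = K[x_2,\ldots,x_n]$. For ideals of this shape
$A/I \cong C/J$, and hence $P_I = t + (1-t)P_J$. It follows that
\[
\cA_n(P) = \cA_{n-1}(Q), \quad \text{where } P = t + (1-t)Q .
\]
If $P$ is critical, then $P'(0) > 0$ forces $e_1 = 1$. So $P$ is critical of
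length $\delta$ if and only if $Q$ is critical of length $\delta-1$, and the
induction hypothesis finishes this case.

\emph{Step 3: nothing can be removed.}
There remains the case $P'(0) = P'(1) = 0$. Here $P$ is not critical, for
$P'(0) = 0$ would give $e_1 \geq 2$, and then $P'(1) \geq 1$ by
\eqref{slope}. Let $0 \leq r \leq b$. Proposition \ref{cut} provides a
lexsegment ideal $L$ of $B = K[x_1,\ldots,x_{n-r}]$ with $P_L = P$, and
$\depth B/L = 0$ by Proposition \ref{key}. By \eqref{extend}, $P_{LA} = P$
and $\depth A/LA = r$. Hence $r \in \cA_n(P)$.
\end{proof}

A lexsegment ideal of $A$ is \emph{universal} \cite{BNT} if it generates a
lexsegment ideal of $K[x_1,\ldots,x_m]$ for every $m \geq n$. In \cite{MH},
critical Hilbert functions are defined by this property. The same three
steps show that the two definitions agree.

\begin{Corollary}
\label{universal}
A proper lexsegment ideal $L$ of $A$ is universal if and only if $P_L$ is
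critical. In that case the length $\delta$ of $P_L$ is the number of minimal
generators of $L$, and $\depth A/I = \depth A/L = n-\delta$ whenever
$H_{A/I} = H_{A/L}$.
\end{Corollary}

\begin{proof}
The statement on depth is Theorem \ref{main} (i). For the rest we follow the
induction above. The ideals $0$ and $(x_1^d)$ are universal, and their
polynomials are critical of lengths $0$ and $1$. Let $L$ be any other
proper lexsegment ideal. It contains a power of $x_1$, so in Step 1 we have
$L = x_1^d J$ with $J$ a monomial ideal. In any number of variables and in
each degree, the monomials divisible by $x_1^d$ are larger than all the
others, and division by $x_1^d$ preserves their order. Hence $J$ is
lexsegment, and it is universal if and only if $L$ is. It has as many minimal
generators as $L$, so we may assume that $P_L'(1) = 0$.

In Step 2 we have $x_1 \in L$, so $L = (x_1) + JA$ for a monomial ideal $J$
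of $K[x_2,\ldots,x_n]$ with one generator fewer. As the multiples of $x_1$
are the largest monomials of each degree, $J$ is again lexsegment, and it is
universal if and only if $L$ is. The induction hypothesis applies.

In Step 3, $P_L$ is not critical. By \eqref{extend}, the extension of $L$ to
$K[x_1,\ldots,x_{n+1}]$ has polynomial $P_L$ and a quotient of positive
depth. By Proposition \ref{key} it is not lexsegment, so $L$ is not
universal.
\end{proof}

Finally we compute $b$, by the argument of \cite[Theorem 2.2]{MH}. For
$p \geq 0$, define $\Delta^p H$ by
$\sum_q \Delta^p H(q)\, t^q = (1-t)^p \sum_q H(q)\, t^q$.

\begin{Theorem}[Murai--Hibi]
\label{maximum}
Let $H = H_{A/I}$ for a proper ideal $I$. Then $b = \max \cA_H$ is the
largest $p$ for which $\Delta^p H$ is nonnegative and satisfies
\eqref{growth}.
\end{Theorem}

\begin{proof}
We have $\Delta^p H(0) = 1$ and $\Delta^p H(1) = H(1) - p \leq n-p$. By
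Macaulay's theorem, the condition on $p$ therefore says that $p \leq n$ and
that $\Delta^p H = H_{B/J}$ for a proper ideal $J$ of
$B = K[x_1,\ldots,x_{n-p}]$. The last equation means that $P_J = P_I$. By
\eqref{extend} and Proposition \ref{cut}, such an ideal $J$ exists if and
only if $p \leq b$.
\end{proof}

\begin{Example}
Let $n = 5$.

(a) The ideal $x_1(x_2, x_3, x_4^2)$ has polynomial
$t^2 + t^2(1-t) + t^3(1-t)^2$, which is critical of length $3$. So
$\cA_H = \{2\}$ for its Hilbert function $H$.

(b) The ideal $x_1(x_2, x_3^2, x_4^2)$ has polynomial $t(t + (1-t)Q)$ with
$Q = 2t^2 - t^4$. Steps 1 and 2 give $\cA_H = \cA_4(Q)$, and Step 3 applies
because $Q'(0) = Q'(1) = 0$. In four variables, every ideal with polynomial
$Q$ has a quotient of dimension $2$, and a complete intersection of two
quadrics attains depth $2$. So $\cA_H = \{0,1,2\}$.
\end{Example}

\end{document}
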